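\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}

\title{Spectral extremal theorems for degenerate families of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be a family of $r$-uniform hypergraphs. Suppose that for all large $n$, the Tur\'an number $\ex(n,\F)$ is attained by the $r$-sets which have between $t$ and $u$ vertices in a fixed $k$-set, where $1\le t<r$. We prove that for large $n$ this is also the unique $\F$-free hypergraph of maximum spectral radius. The case $r=2$ is a theorem of Byrne, Desai, and Tait. We also show that when $\ex(n,\F)=O(n^{\gamma})$ with $\gamma<r-1+1/r$, the maximum spectral radius divided by $n^{r-2+1/r}$ converges to a Lagrangian-type parameter of $\F$. Above this exponent, the spectral radius has the order of the average degree. Our methods give exact results even when the exact Tur\'an number is not available. These include a spectral Erd\H os--S\'os theorem for tight trees and a spectral version of F\"uredi's conjecture on disjoint pairs with distinct unions.
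\end{abstract}

\section{Introduction}\label{sec:intro}

Let $r\ge2$. An \textit{$r$-graph} is an $r$-uniform hypergraph. For an $r$-graph $H$ and a vector $x$ indexed by its vertices, put $x_e=\prod_{v\in e}x_v$ and $P_H(x)=\sum_{e\in H}x_e$. The \textit{spectral radius} of $H$ is
\[
\lambda(H)=r\cdot\max\{P_H(x):x\ge0,\ \|x\|_r=1\}.
\]
This is the largest eigenvalue of the adjacency tensor \cite{CD}, which for $r=2$ is the adjacency matrix. Given a family $\F$ of $r$-graphs, let $\ex(n,\F)$ be the largest number of edges, and $\spex(n,\F)$ the largest spectral radius, of an $\F$-free $r$-graph on $n$ vertices. The $r$-graphs attaining these values form the sets $\EX(n,\F)$ and $\SPEX(n,\F)$, and are called \textit{edge extremal} and \textit{spectral extremal}. The family is \textit{degenerate} if $\ex(n,\F)=o(n^r)$.

A basic problem is to decide when the solution of the edge problem also solves the spectral one. For graphs there are now broad answers. Wang, Kang, and Xue \cite{WKX} treated forbidden graphs whose extremal graphs are Tur\'an graphs plus $O(1)$ edges. Byrne, Desai, and Tait \cite{BDT} treated families with linear Tur\'an number. They showed in particular that if $K_{k,n-k}$, or the join of $K_k$ with an independent set, is edge extremal for all large $n$, then it is spectral extremal for all large $n$. This one theorem contains many earlier results; see also Wu, Kang, and Ni \cite{WKN}. For dense degenerate problems, Xu, Gao, and Chang \cite{XGC} proved that when $\gamma>3/2$, the bounds $\ex(n,\F)=O(n^\gamma)$ and $\spex(n,\F)=O(n^{\gamma-1})$ are equivalent.

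For hypergraphs, the general theory mostly concerns nondegenerate families. Nikiforov \cite{N14} showed that the Tur\'an density determines $\spex(n,\F)$ up to $o(n^{r-1})$, and exact results follow from degree stability \cite{KLM,HLZ,ZLS}. However, most classical problems of extremal set theory are degenerate. Examples are the problems on intersecting families, matchings, simplices, paths, and trees. For such problems Keevash, Lenz, and Mubayi \cite{KLM} gave a criterion, and deduced a spectral Erd\H os--Ko--Rado theorem. Their criterion requires a strong form of stability: every $\F$-free $r$-graph with a prescribed fraction of the maximum number of edges must lie inside one of the candidates.

In this paper we develop a general theory for degenerate families in every uniformity. We assume no stability, and the family may be infinite. The underlying fact is that, below an explicit exponent, almost all of the spectral radius comes from edges through a bounded set of vertices. Designs and algebraic constructions often make the edge problem hard, but in this range they have no effect on the main term of the spectral problem.

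Notation and statements follow in the remainder of this section. Section \ref{sec:asymptotic} contains the asymptotic results, Section \ref{sec:exact} the exact ones, and Section \ref{sec:conclusion} some remarks and questions.

\subsection{Notation}

We identify an $r$-graph with its edge set. Each member of a forbidden family is assumed to have at least one edge and no isolated vertices. A \textit{unit vector} is a nonnegative vector with $\|x\|_r=1$. It is \textit{optimal} for $H$ if $rP_H(x)=\lambda(H)$, and $x_e$ is the \textit{weight} of the set $e$. Optimal vectors of connected $r$-graphs are positive \cite{CD}, so deleting edges from a connected $r$-graph strictly decreases $\lambda$. We write $\partial H$ for the family of $(r-1)$-sets contained in edges of $H$. As in \cite{BDT}, $\EX^S(n,\F)$ consists of the $r$-graphs with the most edges among the $n$-vertex $\F$-free $r$-graphs containing $S$.

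Fix a $k$-subset $K$ of an $n$-set. For $1\le t\le u\le r$ with $t\le k$ and $t<r$, define
\[
S_{t,u}(n,k)=\{e:|e|=r,\ t\le|e\cap K|\le u\},\qquad S(n,k)=S_{1,r}(n,k).
\]
Thus $S(n,k)$ consists of all $r$-sets meeting $K$, and $S(n,1)$ is the \textit{star}. When $r=2$ we have $S_{1,1}(n,k)=K_{k,n-k}$. Let $K^r(a,q)$ be the complete $r$-partite $r$-graph with one class of size $a$ and $r-1$ classes of size $q$. Throughout, we put
\[
d=r-t,\qquad c_{r,t}=\frac{t^{t/r}d^{d/r}}{d!},\qquad \gamma_r=r-1+\frac1r .
\]

A \textit{tight tree} is built from a single edge by repeatedly adding an edge which consists of a new vertex and $r-1$ vertices of an existing edge. It has a unique $r$-partition. The edges of a \textit{tight cycle} are the sets of $r$ consecutive vertices in a cyclic order of more than $r$ vertices. In the \textit{linear path} $P^r_\ell$ and the \textit{linear cycle} $C^r_\ell$ there are $\ell$ edges, consecutive edges share one vertex, and all other pairs of edges are disjoint.

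\subsection{Main results}

Our first theorem transfers exact results from the edge problem to the spectral problem.

\begin{theorem}\label{thm:transfer}
Let $\F$ be a family of $r$-graphs and let $S=S_{t,u}(n,k)$, where $t,u,k$ are fixed.
\begin{itemize}
\item[(a)] If $S\in\EX(n,\F)$ for all large $n$, then $\SPEX(n,\F)=\{S\}$ for all large $n$.
\item[(b)] Let $u=r$. Suppose that $S$ is $\F$-free for all $n$ and that $\ex(n,\F)\le|S|+g(n)$, where $g(n)=o(n^{r-t})$. Then every member of $\SPEX(n,\F)$ contains all but $o(g(n))$ edges of a copy of $S$. If $t=1$ and $g$ is bounded, then $\SPEX(n,\F)\subseteq\EX^S(n,\F)$ for all large $n$.
\end{itemize}
\end{theorem}

For $r=2$, part (a) is due to Byrne, Desai, and Tait. They prove more: if $\F$ is a finite family of graphs with $\ex(n,\F)=O(n)$, then the spectral extremal graphs contain $K_{k,n-k}$ for the largest possible $k$. They also allow certain regular graphs to be placed in the large class. Neither feature carries over to $3$-graphs.

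\begin{proposition}\label{prop:counter}
Let $r=3$ and let $n$ be large.
\begin{itemize}
\item[(a)] Let $\F=\{K_4^3,P_4^3\}$. Then $\ex(n,\F)=O(n^2)$, the star is $\F$-saturated, and $K^3(2,q)$ is not $\F$-free for large $q$. Nevertheless, no member of $\SPEX(n,\F)$ contains the star.
\item[(b)] Let $n\equiv1\pmod4$. The star together with $(n-1)/4$ disjoint copies of $K_4^3$ is edge extremal for $C_4^3$, but $\SPEX(n,C_4^3)\cap\EX(n,C_4^3)=\emptyset$.
\end{itemize}
\end{proposition}

Here are some consequences of Theorem \ref{thm:transfer}(a), each for large $n$. We make no claim of priority for the individual items.

\begin{itemize}
\item \textit{Intersecting families.} By the Erd\H os--Ko--Rado theorem \cite{EKR}, $S_{t,r}(n,t)$ is the unique $t$-intersecting $r$-graph of maximum spectral radius. This is the result of \cite{KLM} mentioned above.
\item \textit{One forbidden intersection.} Let $r\ge2t$. Frankl and F\"uredi \cite{FF85} proved that $S_{t,r}(n,t)$ is still edge extremal if we only forbid two edges sharing exactly $t-1$ vertices. So it is the unique spectral extremal $r$-graph for this problem too.
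\item \textit{Matchings.} Erd\H os \cite{E65} proved that $S(n,k)$ is edge extremal among $r$-graphs without $k+1$ disjoint edges. So it is the unique spectral extremal one.
\item \textit{Simplices.} A $j$-simplex consists of $j+1$ edges with no common vertex, any $j$ of which have a common vertex. For $2\le j<r$ the star is edge extremal among $r$-graphs without a $j$-simplex \cite{FF87}. So it is the unique spectral extremal one.
\item \textit{Cliques in graphs.} Let $k\ge r-1$ and let $G$ be a graph without isolated vertices. Suppose that for large $n$, the join of $K_k$ with an independent set has the most $r$-cliques among $G$-free graphs. Its $r$-cliques form $S_{r-1,r}(n,k)$. Take $\F$ to be the $r$-graphs whose covered pairs contain a copy of $G$. We find that the same join maximizes the spectral radius of the hypergraph of $r$-cliques.
\end{itemize}

Our second theorem needs only a rough bound on the Tur\'an number. A \textit{$t$-pattern} is a finite $r$-graph $Q$ with a set $A$ of \textit{roots}, such that every edge contains exactly $t$ roots. Let $Q[q]$ be obtained by replacing each vertex outside $A$ with $q$ copies. Call $Q$ \textit{admissible} if $Q[q]$ is $\F$-free for every $q$. Define
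\[
\omega_t(\F)=\sup\ d!\sum_{e\in Q}\xi_{e\cap A}\,z_{e\setminus A}.
\]
The supremum is over admissible $t$-patterns $Q$, nonnegative vectors $\xi$ on the roots with $\|\xi\|_r=1$, and nonnegative vectors $z$ on the other vertices with $\|z\|_1=1$. If there were no roots, this would be the usual expression for the Tur\'an density as a supremum of Lagrangians.

\begin{theorem}\label{thm:limit}
Let $1\le t<r$. If $\ex(n,\F)=O(n^\gamma)$ for some $\gamma<r-t+1/r$, then $\omega_t(\F)$ is finite and
\[
\spex(n,\F)=\big(c_{r,t}\,\omega_t(\F)+o(1)\big)\,n^{(r-t)(1-1/r)}.
\]
\end{theorem}

For $t=1$ the constant is often easy to evaluate, and the exponent $\gamma_r$ marks a change of behavior.

\begin{corollary}\label{cor:main}
Let $\F$ be a family of $r$-graphs.
\begin{itemize}
\item[(a)] Suppose that $\ex(n,\F)=O(n^\gamma)$ with $\gamma<\gamma_r$, that $S_{1,1}(n,k)$ is $\F$-free for all $n$, and that some $K^r(k+1,q)$ is not $\F$-free. Then
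\[
\spex(n,\F)=\big(c_{r,1}k^{1-1/r}+o(1)\big)n^{\gamma_r-1}.
\]
Every $\F$-free $r$-graph with spectral radius $(1-o(1))\spex(n,\F)$ contains all but $o(n^{r-1})$ edges of a copy of $S(n,k)$.
\item[(b)] Suppose that all stars are $\F$-free and $\ex(n,\F)=\Theta(n^\gamma)$ with $\gamma\ne\gamma_r$. Then
\[
\spex(n,\F)=\Theta\big(n^{\max\{\gamma,\gamma_r\}-1}\big).
\]
\end{itemize}
\end{corollary}

We give two applications of part (a).

\begin{itemize}
\item \textit{Tight trees.} Let $T$ be a tight tree whose smallest class has $k+1\ge2$ vertices. Then $\ex(n,T)=O(n^{r-1})$ by \eqref{eq:shadow} below. By induction on the edges, a set of vertices of $T$ which meets every edge exactly once is a class of $T$. Hence $S_{1,1}(n,k)$ is $T$-free, and $\spex(n,T)\sim c_{r,1}k^{1-1/r}n^{\gamma_r-1}$.
\item \textit{Tight cycles.} Let $\F$ consist of all tight cycles, with $r\ge3$. Sudakov and Tomon \cite{ST} proved that $\ex(n,\F)=n^{r-1+o(1)}$. The star is $\F$-free and $K^r(2,2)$ is not, so the star has asymptotically maximum spectral radius. In contrast, Janzer \cite{J} showed that its number of edges is $o(\ex(n,\F))$.
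\end{itemize}

Finally, we solve three problems exactly which Theorem \ref{thm:transfer} does not settle on its own.

\begin{theorem}\label{thm:exact}
The following hold when $n$ is large in terms of the other parameters.
\begin{itemize}
\item[(a)] Let $k\ge1$. If $H$ is an $n$-vertex $r$-graph with $\lambda(H)\ge\lambda(S(n,k))$, then either $H$ contains every tight tree on $r(k+1)$ vertices, or $H=S(n,k)$.
\item[(b)] Let $r\ge3$. Consider the $n$-vertex $r$-graphs with no four distinct edges satisfying $e_1\cup e_2=e_3\cup e_4$ and $e_1\cap e_2=e_3\cap e_4=\emptyset$. The unique one of maximum spectral radius is the star together with $\lfloor(n-1)/r\rfloor$ disjoint edges avoiding its center.
\item[(c)] Let $r\ge3$, $\ell\ge5$, $k=\lfloor(\ell-1)/2\rfloor$, and $F\in\{P^r_\ell,C^r_\ell\}$. If $\ell$ is odd, the unique spectral extremal $r$-graph for $F$ is $S(n,k)$. If $\ell$ is even, it is $S(n,k)$ together with all $r$-sets containing two fixed vertices outside $K$.
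\end{itemize}
\end{theorem}

Part (a) is sharp, since the tight path on $r(k+1)$ vertices has $k+1$ disjoint edges. Its case $r=2$ was proved by Cioab\u a, Desai, and Tait \cite{CDT}. The edge problem in (b) is due to Erd\H os. F\"uredi \cite{F84} proved that its answer is $O(n^{r-1})$, and conjectured that the $r$-graph in (b) is edge extremal for $r\ge4$ and large $n$. For $r=3$ he found larger examples, so there the two problems have different answers. The graph analogue of (b) is the spectral Tur\'an theorem for $C_4$ \cite{N07,ZW}.

\section{Asymptotic results}\label{sec:asymptotic}

In this section we prove Theorem \ref{thm:limit}, Corollary \ref{cor:main}, and the structural statement on which the exact results rest. There are three steps.
\begin{itemize}
\item[1.] Show that edges with fewer than $t$ vertices among the heaviest few have negligible total weight.
\item[2.] Describe the other edges by a limit object, and sample admissible patterns from it.
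\item[3.] Optimize over the limit objects.
\end{itemize}
The first step is a weighted form of the averaging argument of Katona, Nemetz, and Simonovits \cite{KNS}. Its conclusion resembles the junta approximations used for edge problems by Keller and Lifshitz \cite{KL}.

Put $B=n^{1-1/r}$. By H\"older's inequality, every unit vector $x$ on $n$ vertices has $\|x\|_1\le B$. We label the vertices by $[n]$ so that $x_1\ge x_2\ge\cdots\ge x_n$. Then $x_i\le i^{-1/r}$.

\subsection{Localizing the weight}

The \textit{pivot} of an edge is its $t$th smallest vertex.

\begin{lemma}\label{lem:local}
Suppose that $\ex(n,\F)=O(n^\gamma)$, where $0\le\gamma\le r$. There is a constant $C$ with the following property. For every $\F$-free $H$ on $[n]$, every unit vector $x$ ordered as above, and every integer $1\le a\le n$, the edges with pivot in $[a,2a)$ have total weight at most
\[
Ca^{\gamma-d-1/r}B^d.
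\]
\end{lemma}

\begin{proof}
For $i\ge a$ we have $ax_i\le a^{1-1/r}\le B$. Form a random set $U$ which contains every vertex $i<2a$, and contains each vertex $i\ge2a$ independently with probability $ax_i/B$. Then $|U|$ is a sum of independent indicators with mean at most $3a$. Hence $\mathbb E|U|^r=O(a^r)$, and so $\mathbb E|U|^\gamma=O(a^\gamma)$. As $H[U]$ is $\F$-free, its expected number of edges is $O(a^\gamma)$.

Let $e$ have pivot in $[a,2a)$, and let $f$ consist of its $d$ vertices after the pivot. Then $x_e\le a^{-1/r}x_f$, and therefore
\[
\mathbb P[e\subseteq U]\ge(a/B)^dx_f\ge a^{d+1/r}B^{-d}x_e.
\]
Summing over these edges proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Assume that $\ex(n,\F)=O(n^\gamma)$ with $0\le\gamma<d+1/r$. Consider a sequence of $\F$-free $r$-graphs $H=H_n$, indexed by infinitely many $n$, with optimal vectors $x$. A \textit{random vertex} is chosen from the distribution $x/\|x\|_1$. For a $t$-set $\tau\subseteq\mathbb N$, let $\rho_\tau(n)$ be the probability that $\tau$ and $d$ independent random vertices together form an edge of $H$. By a diagonal argument, every subsequence has a further subsequence along which the limits
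\[
\xi_i=\lim x_i,\qquad \beta=\lim\|x\|_1/B,\qquad \rho_\tau=\lim\rho_\tau(n)
\]
exist for all $i$ and $\tau$.

\begin{lemma}\label{lem:limit}
Along such a subsequence, the following hold.
\begin{itemize}
\item[(i)] $\|\xi\|_r^r+\beta^r\le1$.
\item[(ii)] $\lambda(H)/B^d\to\frac r{d!}\beta^d\sum_\tau\xi_\tau\rho_\tau$.
\item[(iii)] Suppose that $\beta>0$. Let $L\ge t$, and let $a(\tau)\ge0$ for each $t$-set $\tau\subseteq[L]$. Then
\[
\sum_{\tau\subseteq[L]}a(\tau)\rho_\tau\le\sup\ d!\sum_{e\in Q}a(e\cap[L])\,z_{e\setminus[L]},
\]
where $Q$ ranges over admissible $t$-patterns with root set $[L]$, and $z$ over probability vectors on the other vertices of $Q$.
\end{itemize}
\end{lemma}

In (ii), the right side is understood to be zero when $\beta=0$.

\begin{proof}
For fixed $L$, H\"older's inequality gives $\|x\|_1\le L+B(1-\sum_{i\le L}x_i^r)^{1/r}$. Letting $n\to\infty$ and then $L\to\infty$ proves (i).

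For (ii), the definition of $\rho_\tau(n)$ gives
\[
\frac{\|x\|_1^d}{d!}\sum_{\tau\subseteq[L]}x_\tau\rho_\tau(n)=\sum_{e\in H}\binom{|e\cap[L]|}{t}x_e.
\]
The edges with more than $t$ vertices in $[L]$ have total weight $O_L(B^{d-1})$. The edges with fewer than $t$ vertices in $[L]$ have pivot greater than $L$. By Lemma \ref{lem:local} with $a=L,2L,4L,\ldots$, their total weight is $O(L^{\gamma-d-1/r}B^d)$, with a constant independent of $L$. So the displayed quantity equals $P_H(x)$ up to these two errors. Divide by $B^d$, let $n\to\infty$, and then let $L\to\infty$.

For (iii), fix $s\ge d$ and choose independent random vertices $v_1,\ldots,v_s$. Define a random pattern with roots $[L]$ and other vertices $1',\ldots,s'$, in which $\tau\cup\{i_1',\ldots,i_d'\}$ is an edge when $\tau\cup\{v_{i_1},\ldots,v_{i_d}\}\in H$. We claim that this pattern is admissible with probability $1-o(1)$.

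There are finitely many outcomes. So it suffices to show that an outcome $Q$ is admissible if it has probability at least some $\delta>0$ for infinitely many $n$. We use the box argument of Erd\H os \cite{E64}. Fix $q$, and take $q$ independent random vertices for each of the $s$ coordinates. By Jensen's inequality, applied once in each coordinate, all $q^s$ transversals produce $Q$ with probability at least $\delta^{q^s}$. Since $\beta>0$, any given vertex is chosen with probability at most $1/\|x\|_1=o(1)$. Thus with probability $1-o(1)$ the $sq$ samples are distinct and lie outside $[L]$. It follows that $Q[q]\subseteq H_n$ for some $n$, which proves the claim.

Take $z$ to be constant, equal to $1/s$. The expression inside the supremum, evaluated at the random pattern, is bounded and has expectation
\[
\frac{d!}{s^d}\binom sd\sum_{\tau\subseteq[L]}a(\tau)\rho_\tau(n).
\]
Letting $n\to\infty$ and then $s\to\infty$ proves (iii).
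\end{proof}

By (i) and the weighted AM--GM inequality,
\begin{equation}\label{eq:amgm}
\frac r{d!}\,\beta^d\|\xi\|_r^t\le c_{r,t},\quad\text{with equality only if }\|\xi\|_r^r=\frac tr\text{ and }\beta^r=\frac dr.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For the lower bound, take $Q,A,\xi,z$ as in the definition of $\omega_t(\F)$. Replace each vertex $i\notin A$ with $\lfloor z_i(n-|A|)\rfloor$ copies, and add isolated vertices to reach order $n$. The result is $\F$-free. Give each root $i$ the weight $(t/r)^{1/r}\xi_i$, and give each copy the weight $(d/(rn))^{1/r}$. This vector has norm at most $1$, so
\begin{equation}\label{eq:lower}
\spex(n,\F)\ge\Big(c_{r,t}\,d!\sum_{e\in Q}\xi_{e\cap A}z_{e\setminus A}-o(1)\Big)B^d.
\end{equation}
Lemma \ref{lem:local} with $a=1,2,4,\ldots$ gives $\spex(n,\F)=O(B^d)$. Hence $\omega_t(\F)$ is finite, and the lower bound follows.

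For the upper bound, apply Lemma \ref{lem:limit} to spectral extremal $r$-graphs along which $\spex(n,\F)/B^d$ tends to its upper limit. By (ii) we may assume that $\beta>0$. Taking $a(\tau)=\xi_\tau$ in (iii) and letting $L\to\infty$ gives $\sum_\tau\xi_\tau\rho_\tau\le\omega_t(\F)\|\xi\|_r^t$. Now use (ii) and \eqref{eq:amgm}.
\end{proof}

\subsection{Structure of near-extremal hypergraphs}

Fix $k\ge t$ and put $M=\binom kt$. The vector used for \eqref{eq:lower}, with $\xi$ constant on $K$, shows that
\begin{equation}\label{eq:star}
\lambda(S_{t,u}(n,k))\ge\big(c_{r,t}Mk^{-t/r}-o(1)\big)B^d.
\end{equation}
We need a theorem of Stanley \cite{St} for $t=2$ and of Bai and Lu \cite{BL} for $t\ge3$. It states that a $t$-graph $T$ with $\binom kt$ edges has $\lambda(T)\le\binom{k-1}{t-1}$, with equality only if its edges are all the $t$-subsets of a $k$-set.

\begin{lemma}\label{lem:kernel}
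Let $\xi_1\ge\xi_2\ge\cdots\ge0$ with $0<\|\xi\|_r<\infty$. Suppose that $0\le\rho_\tau\le1$ for each $t$-set $\tau\subseteq\mathbb N$, and that $\sum_\tau\rho_\tau\le M$. Then
\[
\sum_\tau\xi_\tau\rho_\tau\le Mk^{-t/r}\|\xi\|_r^t.
\]
If equality holds, then $\xi_1=\cdots=\xi_k$, $\xi_{k+1}=0$, and $\rho_\tau=1$ for every $\tau\subseteq[k]$.
\end{lemma}

\begin{proof}
Let $T$ consist of $M$ sets $\tau$ with the largest values of $\xi_\tau$, and put $\eta_i=\xi_i^{r/t}$. We have $\sum_{\tau\in T}\eta_\tau\le\frac Mk\|\eta\|_t^t$. This is trivial for $t=1$, and it is the theorem just quoted for $t\ge2$. By H\"older's inequality,
\[
\sum_\tau\xi_\tau\rho_\tau\le\sum_{\tau\in T}\xi_\tau\le M^{1-t/r}\Big(\sum_{\tau\in T}\eta_\tau\Big)^{t/r}\le Mk^{-t/r}\|\xi\|_r^t.
\]
Equality in the last step forces $T$ to be complete on a $k$-set which supports $\xi$. If $t=1$, equality in H\"older's inequality makes $\xi$ constant on this set. If $t\ge2$, the same follows from Maclaurin's inequality and the power mean inequality. Equality in the first step then gives the claim about $\rho$.
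\end{proof}

From now on we take $K=[k]$, the set of the $k$ heaviest vertices, and we place $S_{t,u}(n,k)$ on this set. Put
\[
R=[n]\setminus K,\qquad N=|R|,\qquad y=\Big(\frac1N\sum_{v\in R}x_v^r\Big)^{1/r},\qquad \bar y=\frac1N\sum_{v\in R}x_v.
\]
The function $\varphi(a)=a^r-1-r(a-1)$ is convex on $[0,\infty)$, and it is positive except at $a=1$. We measure how far $x$ is from being constant on $R$ by
\begin{equation}\label{eq:D}
D=\sum_{v\in R}\varphi(x_v/y)=rN\Big(1-\frac{\bar y}y\Big).
\end{equation}
Call $v\in R$ \textit{low} if $x_v<y/2$, and \textit{high} if $x_v>2y$. Since $\varphi(a)\ge\varphi(1/2)$ for $a\le1/2$, and $\varphi(a)=\Omega(a^r)$ for $a\ge2$,
\begin{equation}\label{eq:lowhigh}
|\{v:v\text{ is low}\}|=O(D),\qquad \sum_{v\text{ high}}x_v^r=O(Dy^r).
\end{equation}

\begin{proposition}\label{prop:stability}
Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $\ex(n,\F)\le(M+o(1))\binom nd$.
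\item[(B)] $t=1$, $\ex(n,\F)=O(n^\gamma)$ for some $\gamma<\gamma_r$, and some $K^r(k+1,q)$ is not $\F$-free.
\end{itemize}
Then $\spex(n,\F)\le(c_{r,t}Mk^{-t/r}+o(1))B^d$. Moreover, let $H=H_n$ be $\F$-free with $\lambda(H)\ge(c_{r,t}Mk^{-t/r}-o(1))B^d$, and let $x$ be optimal for $H$. Then
\begin{equation}\label{eq:conc}
x_w=\Theta(1)\ \ (w\in K),\qquad y=\Theta(n^{-1/r}),\qquad D=o(n),\qquad |S_{t,r}(n,k)\setminus H|=o(n^d).
\end{equation}
\end{proposition}

\begin{proof}
We first show that every admissible pattern $Q$ and probability vector $z$ satisfy
\[
d!\sum_{e\in Q}z_{e\setminus A}\le M.
\]
Under (A), this follows by counting the edges of the $r$-graph used for \eqref{eq:lower}. Under (B), each $(r-1)$-set of non-roots forms an edge with at most $k$ roots, since otherwise $Q[q]\supseteq K^r(k+1,q)$ for all $q$. The inequality then follows from $d!\sum_{|f|=d}z_f\le1$.

Consider any subsequence as in Lemma \ref{lem:limit} on which $\lambda(H)/B^d$ has a positive limit. Then $\beta>0$ and $\xi\ne0$. Part (iii) with $a(\tau)=1$ gives $\sum_\tau\rho_\tau\le M$. By part (ii), Lemma \ref{lem:kernel}, and \eqref{eq:amgm}, the limit of $\lambda(H)/B^d$ is at most $c_{r,t}Mk^{-t/r}$. This proves the first assertion.

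Under the hypothesis of the second assertion, equality holds throughout. Thus
\[
\xi_w^r=\frac t{rk}\ \ (w\in K),\qquad \beta^r=\frac dr,\qquad \rho_\tau=1\ \ (\tau\subseteq K).
\]
These values do not depend on the subsequence, so they are limits along the whole sequence. Both $y$ and $\bar y$ are therefore asymptotic to $(d/(rn))^{1/r}$, and $D=o(n)$ by \eqref{eq:D}.

By \eqref{eq:lowhigh} there are $o(n)$ low vertices. Every other vertex of $R$ has probability $\Omega(1/n)$ of being chosen as a random vertex. Since $\rho_\tau(n)\to1$, each $t$-set $\tau\subseteq K$ forms an edge with all but $o(n^d)$ of the $d$-subsets of $R$. Finally, only $O(n^{d-1})$ of the $r$-sets have more than $t$ vertices in $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) follows from \eqref{eq:star} and Proposition \ref{prop:stability}, because $B^{r-1}=n^{\gamma_r-1}$.

In part (b), the star and the constant vector give the lower bounds $\Omega(n^{\gamma_r-1})$ and $r\,\ex(n,\F)/n$. Lemma \ref{lem:local} with $t=1$ gives
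\[
\spex(n,\F)=O\Big(n^{\gamma_r-1}\sum_{1\le2^j\le n}2^{j(\gamma-\gamma_r)}\Big),
\]
which is the matching upper bound when $\gamma\ne\gamma_r$.
\end{proof}

\section{Exact results}\label{sec:exact}

To prove a statement for all large $n$, it is enough to prove it eventually along every sequence of $r$-graphs $H=H_n$ of the relevant kind. In each argument below, Proposition \ref{prop:stability} will give \eqref{eq:conc}. We keep the notation $x,K,R,N,y,D$ and write $S=S_{t,u}(n,k)$.

Let $x^*$ agree with $x$ on $K$ and equal $y$ on $R$. It is a unit vector, so
\begin{equation}\label{eq:compare}
P_H(x)\ge P_G(x^*)\quad\text{for every $r$-graph $G$ on $[n]$ with }\lambda(G)\le\lambda(H).
\end{equation}

\subsection{Eigenweight estimates}

For a family $Z$ of $r$-sets, put
\[
\mu(Z)=\sum_{e\in Z}n^{(|e\cap K|-t)/r}.
\]
By \eqref{eq:conc}, $P_Z(x^*)=\Theta(y^d\mu(Z))$. The next lemma shows that a missing edge of $S$ costs much more than can be gained from an edge with fewer than $t$ vertices in $K$. The difficulty is that $x$ may be very far from constant at some vertices of $R$. We charge the effect of these vertices to $D$.

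\begin{lemma}\label{lem:exchange}
Assume \eqref{eq:conc}. Let $G=(S\setminus Y)\cup X^-\cup X^+$, where $Y\subseteq S$, the members of $X^-$ have fewer than $t$ vertices in $K$, and the members of $X^+$ have more than $u$ vertices in $K$. Suppose that $|X^-|=o(n^d)$. Then there are constants $c,C>0$ such that, for large $n$,
\[
P_G(x)\le P_S(x^*)+y^d\Big(-c\,\mu(Y)-c\,n^{d-1}D+C\mu(X^+)+o(|X^-|)\Big).
\]
\end{lemma}

\begin{proof}
Write $\sigma_j$ for the $j$th elementary symmetric polynomial, so that
\[
P_S(x)=\sum_{j=t}^u\sigma_j(x|_K)\,\sigma_{r-j}(x|_R).
\]
Maclaurin's inequality gives $\sigma_i(x|_R)\le\binom Ni\bar y^{\,i}\le\binom Niy^i$. In the term $j=t$ we also use
\[
y^d-\bar y^{\,d}\ge y^{d-1}(y-\bar y)=\frac{y^dD}{rN}.
\]
It follows that for some constant $c_1>0$,
\begin{equation}\label{eq:concave}
P_S(x)\le P_S(x^*)-c_1y^dn^{d-1}D.
\end{equation}

Next consider $Y$. The edges of $S$ through any one vertex of $R$ have total $\mu$-value $O(n^{d-1})$, and there are $O(D)$ low vertices. An edge $e$ with no low vertex has $x_e\ge2^{-r}x^*_e$. Hence there are constants $c_2,C_2>0$ with
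\[
P_Y(x)\ge c_2y^d\max\{0,\ \mu(Y)-C_2n^{d-1}D\}.
\]
After decreasing $c_2$ so that $c_2C_2\le c_1/2$, we obtain
\begin{equation}\label{eq:missing}
P_Y(x)\ge c_2y^d\mu(Y)-\frac{c_1}2y^dn^{d-1}D.
\end{equation}

An edge $e$ with no high vertex has $x_e\le2^rx_e^*$. Since $\mu(X^-)\le n^{-1/r}|X^-|$, such edges of $X^+\cup X^-$ have total weight $O(y^d\mu(X^+))+o(y^d|X^-|)$.

It remains to treat edges with a high vertex. Let $Z$ be the set of such edges in $X^+$, or the set of such edges in $X^-$. Assume $Z\ne\emptyset$, and put
\[
h=\sum_{v\text{ high}}x_v^r,\qquad \theta=\max_{v\text{ high}}\ \sum_{e\in Z:\,v\in e}x_{e\setminus\{v\}}^{\,r}.
\]
Then $\theta\le1$ and $\sum_{e\in Z}x_e^r\le\theta h$. By \eqref{eq:lowhigh} and \eqref{eq:conc}, we have $h=O(D/n)=o(1)$, and also $h=O(y^{rd}n^{d-1}D)$. The inequalities of H\"older and Young give
\begin{equation}\label{eq:high}
P_Z(x)\le|Z|^{1-1/r}(\theta h)^{1/r}\le\frac{c_1}8y^dn^{d-1}D+O\big(\theta^{1/(r-1)}y^d|Z|\big).
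\end{equation}
If $Z\subseteq X^+$, the last term is $O(y^d\mu(X^+))$.

If $Z\subseteq X^-$, we claim that $\theta=o(1)$. Fix a high vertex $v$. The sets $e\setminus\{v\}$ which contain another high vertex contribute at most $h$ to the sum defining $\theta$. Each of the others has at least $d$ vertices in $R$, none of them high, and contributes at most $(2y)^{rd}=O(n^{-d})$. So $\theta\le h+O(|X^-|n^{-d})=o(1)$, and the last term of \eqref{eq:high} is $o(y^d|X^-|)$.

Combining \eqref{eq:concave}, \eqref{eq:missing}, and the bounds on the added edges proves the lemma with $c=\min\{c_1/4,c_2\}$.
\end{proof}

Below we always take $Y=S\setminus H$ and $X=H\setminus S$, and we split $X=X^-\cup X^+$ as in the lemma. Note that $|Y|\le\mu(Y)$, that $|Y|=o(n^d)$ by \eqref{eq:conc}, and that $X^+=\emptyset$ when $u=r$.

\subsection{Proof of Theorem \ref{thm:transfer}}

Let $H\in\SPEX(n,\F)$. In both parts of the theorem, condition (A) of Proposition \ref{prop:stability} holds and $\lambda(H)\ge\lambda(S)$. So \eqref{eq:star} gives \eqref{eq:conc}.

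\begin{proof}[Proof of (a)]
As $S$ is edge extremal, $|X^-|\le|X|\le|Y|$. We show that $\mu(X^+)=o(\mu(Y))$.

Fix $s\ge r$ such that $S_{t,u}(k+s,k)$ is edge extremal. Call an $s$-set $U\subseteq R$ \textit{spoiled} if $K\cup U$ contains a member of $Y$. The number of spoiled sets is at most $\sum_{f\in Y}n^{s-r+|f\cap K|}$.

Let $X_j$ consist of the edges of $X^+$ with exactly $j$ vertices in $K$, where $j>u$. If $e\in X_j$, then every $s$-set $U\subseteq R$ containing $e\setminus K$ is spoiled. Otherwise $H[K\cup U]$ would have more than $\ex(k+s,\F)$ edges. There are $\Theta(n^{s-r+j})$ such sets $U$ for each $e$, and each $U$ arises from $O(1)$ edges $e$. Therefore
\[
|X_j|=O\Big(\sum_{f\in Y}n^{|f\cap K|-j}\Big).
\]
Every $f\in Y$ has $|f\cap K|\le u<j$, and so
\[
\mu(X_j)=O\Big(\sum_{f\in Y}\mu(\{f\})\,n^{-(j-|f\cap K|)(1-1/r)}\Big)=o(\mu(Y)).
\]

Now Lemma \ref{lem:exchange} and \eqref{eq:compare} give $0\le-(c-o(1))\mu(Y)$. Thus $Y=\emptyset$ for large $n$, and then $X=\emptyset$ as well.
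\end{proof}

\begin{proof}[Proof of (b)]
Here $X^+=\emptyset$ and $|X|\le|Y|+g(n)=o(n^d)$. Lemma \ref{lem:exchange} and \eqref{eq:compare} give
\[
|Y|+n^{d-1}D=o(g(n)),
\]
which proves the first assertion.

Suppose that $t=1$ and $g$ is bounded. Then $Y=\emptyset$ and $D=o(1)$, so $x_v=(1+o(1))y$ uniformly for $v\in R$. Let $S\cup X'$ be a member of $\EX^S(n,\F)$, placed on the same set $K$. Both $X$ and $X'$ consist of boundedly many subsets of $R$. Hence
\[
0\ge P_{S\cup X'}(x)-P_H(x)=(|X'|-|X|+o(1))y^r,
\]
and so $|X|\ge|X'|$ for large $n$.
\end{proof}

\subsection{Tight trees}

In the rest of Section \ref{sec:exact} we have $t=1$ and $S=S(n,k)$, so $X$ consists of the edges of $H$ inside $R$.

We use the standard fact that if $T$ is a tight tree and $G$ is $T$-free, then
\begin{equation}\label{eq:shadow}
|G|\le|V(T)|\cdot|\partial G|.
\end{equation}
To see this, repeatedly delete all edges through an $(r-1)$-set which lies in at least one and at most $|V(T)|$ of the remaining edges. If \eqref{eq:shadow} fails, the process stops at a nonempty $r$-graph, in which $T$ can be embedded greedily.

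\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
There are finitely many tight trees on $r(k+1)$ vertices. Fix one of them, $T$, and suppose that $H$ is $T$-free with $\lambda(H)\ge\lambda(S)$. Some class of $T$ has at most $k+1$ vertices. Together with \eqref{eq:shadow}, this verifies condition (B), so \eqref{eq:conc} holds.

For fixed $s$, call an $s$-set $U\subseteq R$ \textit{blocked} if some member of $Y$ consists of one vertex of $K$ and $r-1$ vertices of $U$. There are at most $|Y|n^{s-r+1}=o(n^s)$ blocked sets. Hence $H$ contains $K^r(k,q)$ for any fixed $q$, and so every class of $T$ has exactly $k+1$ vertices.

Let $v$ be the last vertex added in the construction of $T$. Let $e_0$ be the only edge containing $v$, and let $A$ be the class of $v$. Put $s=|V(T)\setminus A|$. Given $f\in\partial X$, choose $z$ with $f\cup\{z\}\in X$. Then every $s$-set $U$ with $f\subseteq U\subseteq R\setminus\{z\}$ is blocked. Otherwise we could embed $T$ by sending $A\setminus\{v\}$ to $K$, $v$ to $z$, $e_0\setminus\{v\}$ to $f$, and the remaining vertices to $U\setminus f$.

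Thus each $f\in\partial X$ lies in $\Omega(n^{s-r+1})$ blocked sets, and each blocked set contains $O(1)$ sets $f$. It follows that $|\partial X|=O(|Y|)$, and then $|X|=O(|Y|)$ by \eqref{eq:shadow}. Lemma \ref{lem:exchange} and \eqref{eq:compare} now give $Y=\emptyset$ for large $n$. Hence $X=\emptyset$ and $H=S$.
\end{proof}

\subsection{Disjoint pairs with distinct unions}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
Let $\F$ be the family of forbidden configurations, and let $H^*$ be the $r$-graph in the statement. It is $\F$-free. Indeed, in a forbidden configuration we may assume that $e_2$ and $e_4$ avoid the center. They are then disjoint, which forces $e_4=e_1$.

By \cite{F84} we have $\ex(n,\F)=O(n^{r-1})$. Also, $K^r(2,2)$ is not $\F$-free. So condition (B) holds with $k=1$, and any $H\in\SPEX(n,\F)$ satisfies \eqref{eq:conc}. Write $K=\{w\}$.

Call a set $g\subseteq R$ with $1\le|g|\le r-1$ \textit{bad} if at least one third of the edges of $S$ containing $g$ belong to $Y$. By double counting, there are $O(|Y|n^{j-r+1})$ bad sets of size $j$. Hence only $O(|Y|)$ of the $(r-1)$-subsets of $R$ contain a bad set. We claim that
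\begin{equation}\label{eq:bad}
\text{if distinct edges $e,e'\in X$ intersect, then $e\setminus e'$ or $e'\setminus e$ is bad.}
\end{equation}
Suppose that neither is bad. Choose a uniformly random subset $Z$ of $R\setminus(e\cup e')$ of size $r-1-|e\setminus e'|$. With probability at least $1/3-o(1)$, both
\[
f=\{w\}\cup Z\cup(e'\setminus e)\quad\text{and}\quad f'=\{w\}\cup Z\cup(e\setminus e')
\]
are edges of $H$. But $e\cup f=e'\cup f'$ and $e\cap f=e'\cap f'=\emptyset$, a contradiction.

Let $X_0$ consist of the edges of $X$ with no bad subset. By \eqref{eq:bad}, $X_0$ is a matching. We show that $|X\setminus X_0|=O(|Y|)$.

The number $b$ of bad vertices is $O(|Y|n^{2-r})$. These vertices span at most $\ex(b,\F)=O(b^{r-1})=O(bn^{r-2})=O(|Y|)$ edges. Any other edge $e\in X\setminus X_0$ can be written as $f\cup\{z\}$, where $z$ is not bad and the $(r-1)$-set $f$ contains a bad set. Indeed, if $e$ has a bad vertex we take any $z$ which is not bad, and otherwise we take $z$ outside some bad subset of $e$. By \eqref{eq:bad}, each $f$ occurs for at most one $z$. So there are $O(|Y|)$ such edges.

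By the AM--GM inequality, $P_{X_0}(x)\le\frac1r\sum_{v\in R}x_v^r=Ny^r/r$. Place $H^*$ with its center at $w$. Lemma \ref{lem:exchange}, applied to $H\setminus X_0$, gives
\[
P_H(x)\le P_S(x^*)+\frac Nry^r-(c-o(1))|Y|y^{r-1}\le P_{H^*}(x^*)+y^r-(c-o(1))|Y|y^{r-1}.
\]
By \eqref{eq:compare}, $|Y|=O(y)=o(1)$. So $Y=\emptyset$, there are no bad sets, and $X$ is a matching. Thus $H$ is contained in a copy of $H^*$. Since $H^*$ is connected and $H$ is spectral extremal, the two are equal.
\end{proof}

\subsection{Linear paths and cycles}

Let $r\ge3$, $\ell\ge4$, $k=\lfloor(\ell-1)/2\rfloor$, and $F\in\{P_\ell^r,C_\ell^r\}$. Extending \cite{FJS,FJ}, Kostochka, Mubayi, and Verstra\"ete \cite{KMV} proved that for large $n$,
\begin{equation}\label{eq:KMV}
\ex(n,F)-|S(n,k)|=
\begin{cases}
0&\text{if $\ell$ is odd},\\
\max\{n-3,\,4\lfloor(n-1)/4\rfloor\}&\text{if }F=C_4^3,\\
\binom{n-k-2}{r-2}&\text{otherwise}.
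\end{cases}
\end{equation}
Since $F$ has maximum degree $2$, at most $2k$ edges of a copy of $F$ can meet $K$. In particular, $S$ is $F$-free.

\begin{lemma}\label{lem:paths}
Let $\ell=2k+2$, let $H\in\SPEX(n,F)$, and let $n$ be large. Then no two edges of $X$ share exactly one vertex. If $\ell\ge6$, then no two edges of $X$ are disjoint.
\end{lemma}

\begin{proof}
By \eqref{eq:KMV} and the proof of Theorem \ref{thm:transfer}(b), we have \eqref{eq:conc} and $|Y|=o(n^{r-2})$. Let $f_1,\ldots,f_\ell$ be the edges of $F$ in order. If $e,e'\in X$ share exactly one vertex, map $f_1,f_2$ onto $e,e'$. If $e,e'$ are disjoint and $\ell\ge6$, map $f_1,f_4$ onto $e,e'$.

In either case the other $2k$ edges of $F$ form $k$ pairs of consecutive edges. Map the common vertices of these pairs bijectively to $K$. Map the remaining vertices of $F$ to $R\setminus(e\cup e')$ by a uniformly random injection. Each of the $2k$ edges receives one vertex of $K$ and at least $r-2$ random vertices. So its image lies in $Y$ with probability $O(|Y|/n^{r-2})=o(1)$. Some choice therefore embeds $F$ in $H$, a contradiction.
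\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(c)]
For odd $\ell$, use \eqref{eq:KMV} and Theorem \ref{thm:transfer}(a). Let $\ell$ be even, and let $H^*$ be the $r$-graph in the statement. A copy of $F$ can use at most one edge of $H^*\setminus S$, so $H^*$ is $F$-free.

Let $H\in\SPEX(n,F)$. By Lemma \ref{lem:paths}, any two edges of $X$ share at least two vertices. Suppose that no pair of vertices lies in all edges of $X$, and fix $e_0\in X$. Every edge of $X$ contains some pair $g\subseteq e_0$. For each such $g$ there is an edge $e_g\in X$ not containing $g$, and every edge of $X$ through $g$ contains a vertex of $e_g\setminus g$. Hence $|X|=O(n^{r-3})$. By Lemma \ref{lem:exchange},
\[
P_H(x)\le P_S(x^*)+o(n^{r-3}y^{r-1}).
\]
On the other hand, $P_{H^*}(x^*)=P_S(x^*)+\Theta(n^{r-2}y^r)$. Since $ny\to\infty$, this contradicts \eqref{eq:compare}. So $H$ is contained in a copy of $H^*$, and hence equals it.
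\end{proof}

\subsection{Two counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $S$ be the star with center $w$. For $a,b\in R$, the \textit{book} $Z$ consists of the $N-2$ triples in $R$ which contain $a$ and $b$.

(a) The bound on $\ex(n,\F)$ follows from \eqref{eq:KMV}. The star is $\F$-free, and adding any edge to it creates $K_4^3$. The path $P_4^3$ embeds in $K^3(2,q)$ for large $q$, with its first and third vertices of degree two forming the small class.

Let $G=(S\setminus\{wab\})\cup Z$. A copy of $P_4^3$ in $G$ could use at most two edges through $w$ and one edge of $Z$, so there is none. The book contains no $K_4^3$. A copy of $K_4^3$ through $w$ would have vertex set $\{w,a,b,v\}$ for some $v$, and would need the edge $wab$. So $G$ is $\F$-free.

By Proposition \ref{prop:stability} and \eqref{eq:concave}, an optimal vector for $S$ has a constant value $y=\Theta(n^{-1/3})$ on $R$. For this vector,
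\[
P_G(x)-P_S(x)=(N-2)y^3-x_wy^2>0.
\]
So $\lambda(G)>\lambda(S)$. Since $S$ is saturated, no spectral extremal $3$-graph contains it.

(b) If no two edges of a $3$-graph $X'$ on $R$ share exactly one vertex, then $S\cup X'$ is $C_4^3$-free. This is because every copy of $C_4^3$ has two consecutive edges avoiding $w$. With \eqref{eq:KMV}, this proves the first assertion. It also shows that $S\cup Z$ is $C_4^3$-free.

Suppose that $H$ is both edge extremal and spectral extremal. Then $|X|\ge N$. By Lemma \ref{lem:paths}, intersecting edges of $X$ share two vertices. So each component of $X$ either has a pair of vertices lying in all its edges, or has four vertices. As $|X|\ge N$, the set $R$ must be partitioned into copies of $K_4^3$. By \eqref{eq:concave} and the AM--GM inequality,
\[
P_H(x)\le P_S(x^*)+Ny^3.
\]
Put $\delta=n^{-1/2}$. Obtain a unit vector $x'$ from $x^*$ by multiplying the entries at $a,b$ by $(1+\delta)^{1/3}$, and the entries at two other vertices of $R$ by $(1-\delta)^{1/3}$. The sum of the entries on $R$ changes by $O(\delta^2y)$, and the sum of their squares changes by $O(\delta^2y^2)$. Therefore
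\[
P_S(x')=P_S(x^*)-O(y^2),\qquad P_Z(x')=(1+\delta)^{2/3}(N-O(1))y^3\ge\Big(N+\frac{\sqrt n}2\Big)y^3.
\]
Since $y\sqrt n\to\infty$, we get $P_{S\cup Z}(x')>P_H(x)$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Two examples show the limits of what can be said in general.

\begin{itemize}
\item The constant in Theorem \ref{thm:limit} can be as hard to evaluate as a Tur\'an density. Let $r=4$. Forbid two disjoint edges, and also the $4$-graph obtained by adding one new vertex to every edge of $K_4^3$. A $1$-pattern is then admissible exactly when all its edges contain the same root and the link of that root is $K_4^3$-free. So $\omega_1(\F)$ is the Tur\'an density of the tetrahedron.
\item Theorem \ref{thm:transfer}(a) does not extend to every $r$-graph defined by intersections with a bounded set. Let $J(n)$ consist of all triples containing one of three fixed disjoint pairs. Forbid every $3$-graph without isolated vertices which lies in no $J(n)$ and in no $S_{2,3}(n,3)$. Then $J(n)$ is edge extremal, with $3n-6$ edges against $3n-8$. However, $\lambda(S_{2,3}(n,3))/\lambda(J(n))\to2^{2/3}$.
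\end{itemize}

Several questions remain.

\begin{itemize}
\item For which other $r$-graphs defined by intersections with a bounded set does edge extremality always imply spectral extremality?
\item If $\ex(n,\F)=O(n^{\gamma_r})$, Lemma \ref{lem:local} gives only $\spex(n,\F)=O(n^{\gamma_r-1}\log n)$. Can the logarithm be removed when $\F$ is finite?
\item For $r\ge3$ and large $n$, is the star the unique spectral extremal $r$-graph without a tight cycle? Corollary \ref{cor:main} shows that an extremal $r$-graph misses only $o(n^{r-1})$ edges of a star.
\item Our proofs give no useful bound on how large $n$ must be. It would be interesting to find the correct range, for example in Theorem \ref{thm:exact}(a).
\end{itemize}

\end{document}
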